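\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\I}{\mathcal I}
\newcommand{\U}{\mathcal U}
\newcommand{\PP}{\mathbb P}
\newcommand{\IR}{\mathbb R}
\newcommand{\w}{\omega}
\newcommand{\add}{\mathrm{add}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\non}{\mathrm{non}}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\rest}{{\restriction}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\title{The cofinality of the covering number of the meager ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
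\begin{abstract}
We prove that the cofinality of $\cov(\M)$ can be smaller than $\add(\M)$, and we find all values of the triple $(\add(\N),\add(\M),\cov(\M))$ that can be obtained by ccc forcing over a model of GCH.
\end{abstract}
\maketitle

\section{Introduction}

The uniformity and the cofinality of a $\sigma$-ideal are cardinals whose cofinalities are at least the additivity of the ideal. No such general fact holds for the covering number, and here the ideal $\M$ of meager sets behaves differently from the ideal $\N$ of Lebesgue null sets. Shelah \cite{Sh} showed that $\cov(\N)$ can have countable cofinality. Miller \cite{Mi2} had proved that $\cov(\M)$ cannot, and Bartoszy\'nski and Judah \cite{BI} improved this to
$$\cf(\cov(\M))\ge\add(\N).$$
The question whether $\add(\N)$ can be replaced here by $\add(\M)$ goes back to their work (see \cite{BJ2} and \cite[Chapter 5]{BJ}) and, as far as we know, has remained open.

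We answer it in the negative: consistently $\add(\M)=\aleph_2$ and $\cov(\M)=\aleph_{\w_1}$. More generally, we show that the inequality of Bartoszy\'nski and Judah is the only restriction that $\add(\N)$ and $\add(\M)$ place on the cofinality of $\cov(\M)$. No large cardinals are needed.

One step of the proof resembles the absorption argument of Banakh, Morayne, Ra\l owski and \.Zeberski \cite{BMRZ}. They compute the characteristics of topologically invariant ideals by fixing one set in advance and pushing any small family of compact sets into it by a homeomorphism. We do something similar with automorphisms of a forcing notion. At each step of an iteration we set aside a fixed set of coordinates, and we push into it the supports of names that could not otherwise be used at that step (Lemma~\ref{absorb} and Claim~\ref{A}).

Several ingredients have earlier sources. Nonlinear iterations of dominating reals are due to Hechler \cite{He}. Iterations with non-transitive memory, analyzed by means of their symmetries, appear in Shelah's paper \cite{Sh}. The compactness of eventually different forcing was discovered by Miller \cite{Mi1}, and Goldstern, Mej\'\i a and Shelah \cite{GMS} developed it into the method of ultrafilter limits. In \cite{GMS} the memory of each iterand is enlarged until it contains the required limits. Our iterands have to remain ignorant of most Cohen coordinates, and absorption takes the place of this enlargement.

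\section{Notation and statement of the main results}

For a proper $\sigma$-ideal $\I$ on a set $X=\bigcup\I$, the cardinal $\add(\I)$ is the least size of a subfamily of $\I$ whose union is not in $\I$, the cardinal $\cov(\I)$ is the least size of a subfamily covering $X$, and $\non(\I)$ is the least size of a subset of $X$ outside $\I$. As usual, $\mathfrak b$, $\mathfrak d$, $\mathfrak p$ and $\mathfrak c$ denote the bounding number, the dominating number, the pseudointersection number and the continuum. In forcing, $q\le p$ means that $q$ is stronger than $p$.

We first note that there is little room for a counterexample.

\begin{proposition}\label{room}
If $\cf(\cov(\M))<\add(\M)$, then $\mathfrak b<\cov(\M)<\mathfrak d$.
\end{proposition}

\begin{proof}
The cardinal $\add(\M)=\min\{\mathfrak b,\cov(\M)\}$ is regular and $\cov(\M)$ is singular, so $\add(\M)=\mathfrak b<\cov(\M)$. Also $\cov(\M)\le\mathfrak d$, and equality is excluded by $\cf(\mathfrak d)\ge\mathfrak b$.
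\end{proof}

Our main result is the following theorem, proved in Section~\ref{s:main}.

\begin{theorem}\label{main}
Let $\lambda\le\theta$ be uncountable regular cardinals, and let $\kappa\ge\theta$ be a cardinal with $\kappa^{<\lambda}=\kappa$. There is a ccc forcing notion which forces
$$\add(\N)=\lambda,\qquad \add(\M)=\non(\M)=\theta,\qquad\cov(\M)=\kappa.$$
\end{theorem}

The point is that no relation between $\theta$ and $\cf(\kappa)$ is assumed.

\begin{corollary}\label{triples}
Assume GCH. For cardinals $\lambda,\theta,\kappa$ the following are equivalent:
\begin{enumerate}
\item $(\add(\N),\add(\M),\cov(\M))=(\lambda,\theta,\kappa)$ in some ccc extension;
\item $\lambda$ and $\theta$ are regular, $\w_1\le\lambda\le\theta\le\kappa$, and $\cf(\kappa)\ge\lambda$.
\end{enumerate}
\end{corollary}

\begin{proof}
Additivities are regular and uncountable, $\add(\N)\le\add(\M)$ by \cite{Ba}, and $\add(\N)\le\cf(\cov(\M))$ by \cite{BI}. As ccc forcing preserves cofinalities, (1) implies (2). Under GCH, condition (2) gives $\kappa^{<\lambda}=\kappa$, so Theorem~\ref{main} applies.
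\end{proof}

\begin{example}\label{ex}
If ZFC is consistent, then so is ZFC together with
$$\add(\N)=\aleph_1,\quad\add(\M)=\non(\M)=\aleph_2,\quad\cov(\M)=\aleph_{\w_1},\quad\mathfrak d=\mathfrak c=\aleph_{\w_1+1}.$$
In particular, the inequality $\cf(\cov(\M))<\add(\M)$ is consistent.
\end{example}

\begin{proof}
Start with GCH and take $(\lambda,\theta,\kappa)=(\aleph_1,\aleph_2,\aleph_{\w_1})$. The forcing defined in Section~\ref{s:forcing} then has size $\kappa^+$, so it forces $\mathfrak c\le\kappa^+$. Proposition~\ref{room} gives $\mathfrak d>\kappa$.
\end{proof}

Consider the $\sigma$-ideal on $\IR^n$ generated by the tame Cantor sets, or by the closed sets of dimension at most $k$, where $0\le k<n$. By \cite{BMRZ}, it has the same additivity and covering number as $\M$. So in the model of Example~\ref{ex} each of these ideals $\I$ satisfies $\cf(\cov(\I))<\add(\I)$.

Our construction leaves two natural questions unanswered.

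\begin{problem}
Is $\cf(\cov(\M))<\mathfrak p$ consistent?
\end{problem}

\begin{problem}
Is $\cf(\cov(\M))<\add(\M)$ consistent with $\cov(\M)<\non(\M)$?
\end{problem}

\section{The forcing notion and some of its symmetries}\label{s:forcing}

Fix $\lambda,\theta,\kappa$ as in Theorem~\ref{main}, and let $\chi=\lambda^{+\w}$.

We define a set $I$ of {\em coordinates}. Each coordinate has a {\em level} smaller than $\theta$, and $I_\xi$ denotes the set of coordinates of level less than $\xi$. The coordinates of level $0$ are the elements of
$$C=\kappa\times[\theta]^{<\w}\times\chi.$$
For $a\subseteq\kappa$ and $\xi<\theta$ put
$$C_a=\{(\ell,S,\alpha)\in C:\ell\in a\},\qquad \Sigma_\xi=\{(\ell,S,\alpha)\in C:\xi\in S\}.$$
For $0<\xi<\theta$, the coordinates of level $\xi$ are distinct new objects
$$h_{\xi,Z}\;\;(Z\in[I_\xi]^{<\lambda}),\qquad d_{\xi,b}\;\;(b\in[\kappa]^{<\theta}),\qquad e_{\xi,a}\;\;(a\in[\kappa]^{<\lambda}).$$
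Let $H$, $D$ and $E$ be the sets of all coordinates of these three kinds. Note that $|E|=\kappa$.

By recursion on levels we assign to each coordinate $x$ a set of {\em labels} $L(x)\subseteq\kappa$, a {\em core} $K(x)\subseteq C$, and a {\em memory} $M(x)\subseteq I$. We write $L[Z]=\bigcup_{z\in Z}L(z)$ and $K[Z]=\bigcup_{z\in Z}K(z)$.
$$
\begin{array}{c|c|c|c}
x&L(x)&K(x)&M(x)\\ \hline
(\ell,S,\alpha)&\{\ell\}&\{x\}&\emptyset\\
h_{\xi,Z}&L[Z]&K[Z]&Z\\
d_{\xi,b}&b&\emptyset&\{z\in I_\xi:L(z)\subseteq b\}\\
e_{\xi,a}&a&\emptyset&\{z\in I_\xi:K(z)\subseteq C_a\cup\Sigma_\xi\}
\end{array}
$$
By induction, $|L(x)|<\theta$, $|K(x)|<\lambda$ and $L[K(x)]\subseteq L(x)$. If $x\notin E$, then also $L[M(x)]\subseteq L(x)$. In contrast, the memory of $e_{\xi,a}$ contains every element of $D\cup E$ of lower level, whatever its labels are.

A {\em slalom} is an element of $\prod_{k\in\w}[\w]^{\le k}$. Let $\Omega_x$ be the Polish space of slaloms if $x\in H$, and let $\Omega_x=\w^\w$ otherwise. A {\em term} is a function $f:\prod_{x\in I}\Omega_x\to\w^\w$ of the form $f(z)=f_0(z\rest Z)$, where $Z\subseteq I$ is countable and $f_0$ is Borel. We call $Z$ a {\em support} of $f$. An {\em $A$-term} is a term with a support contained in $A$. Terms always come from the ground model, and in extensions they are evaluated by means of Borel codes.

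A condition of the forcing $\PP$ is a function $p$ with finite domain $\dom p\subseteq I$ and values $p(x)=(s^p_x,F^p_x)$, where
\begin{itemize}
\item the {\em stem} $s^p_x$ is a finite initial segment of an element of $\Omega_x$;
\item the {\em side condition} $F^p_x$ is a finite set of $M(x)$-terms;
\item $F^p_x=\emptyset$ if $x\in C$, and $|F^p_x|\le|s^p_x|$ if $x\in H$.
\end{itemize}
For $\xi\le\theta$ let $\PP_\xi=\{p\in\PP:\dom p\subseteq I_\xi\}$ and $p\rest\xi=p\rest I_\xi$. Let $\dot g_x$ name the union of the stems at $x$ of the conditions in the generic filter $\dot G$, and let $\dot g=(\dot g_x)_x$. We write $v\lhd_x v'$ for $v\in v'$ if $x\in H$, for $v<v'$ if $x\in D$, and for $v\ne v'$ if $x\in E$.

The order is defined by recursion on levels. We put $q\le p$ if $\dom q\supseteq\dom p$ and for every $x\in\dom p$, of level $\xi$ say, we have $s^q_x\supseteq s^p_x$, $F^q_x\supseteq F^p_x$ and
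$$q\rest\xi\Vdash_{\PP_\xi} f(\dot g)(k)\lhd_x s^q_x(k)\quad\mbox{whenever $f\in F^p_x$ and $|s^p_x|\le k<|s^q_x|$}.$$

Thus $\PP$ is dense in a finite support iteration of length $\theta$. The $\xi$-th iterand is a finite support product, with one factor for each coordinate of level $\xi$. The factors are Cohen forcing, and versions of localization forcing, Hechler forcing and eventually different forcing with restricted side conditions. They are all $\sigma$-linked, so $\PP$ is ccc.

\begin{lemma}\label{basic}
\textup{(1)} If $x\in I\setminus C$ and $f$ is an $M(x)$-term, then $\PP$ forces that $f(\dot g)(k)\lhd_x\dot g_x(k)$ for all but finitely many $k$.

\textup{(2)} If $\xi\le\theta$ and $\dot y$ is a $\PP_\xi$-name for an element of $\w^\w$, then $\Vdash_{\PP_\xi}\dot y=f(\dot g)$ for some $I_\xi$-term $f$.
\end{lemma}

\begin{proof}
(1) A stem can be lengthened after deciding the relevant values of the terms in its side condition. Hence the conditions $p$ with $f\in F^p_x$ are dense.

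(2) Say that $z\in\prod_x\Omega_x$ {\em satisfies} $p$ if for every $x\in\dom p$ we have $s^p_x\subseteq z_x$ and $f(z)(k)\lhd_x z_x(k)$ for all $f\in F^p_x$ and $k\ge|s^p_x|$. For $p\in\PP_\xi$ this is a Borel statement about countably many coordinates from $I_\xi$.

The generic sequence $g$ clearly satisfies every $p\in G$. We prove the converse by induction on the highest level $\eta$ occurring in $\dom p$. Suppose that $g$ satisfies $p$, so that $p\rest\eta\in G$. It suffices to show that $p$ is compatible with every $q\in G\cap\PP_{\eta+1}$. Strengthening $q$ within $G$, we may assume that each $x\in\dom p$ of level $\eta$ lies in $\dom q$ and $|s^q_x|\ge|s^p_x|+|F^q_x|$. Some $r\in G\cap\PP_\eta$ below $p\rest\eta$ and $q\rest\eta$ forces the finitely many true statements $f(\dot g)(k)\lhd_x s^q_x(k)$, for these $x$, for $f\in F^p_x$ and for $|s^p_x|\le k<|s^q_x|$. Replace $q\rest\eta$ by $r$ and add the side conditions of $p$ at level $\eta$. The result is below $p$ and $q$.

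Now for each $k$ list a maximal antichain of conditions $p_{k,j}$, $j\in\w$, with $p_{k,j}\Vdash\dot y(k)=v_{k,j}$. Put $f(z)(k)=v_{k,j}$ for the least $j$ such that $z$ satisfies $p_{k,j}$, and $f(z)(k)=0$ if there is no such $j$.
\end{proof}

Let $0<\xi\le\theta$. A permutation $\pi$ of $C$ is a {\em $\xi$-symmetry} if there is a permutation $\rho$ of $\kappa$ such that $\pi(\ell,S,\alpha)$ always has the form $(\rho(\ell),S',\alpha')$ with $S'\cap\xi=S\cap\xi$. It is {\em vertical} if $\rho$ is the identity. A {\em symmetry} is a $\theta$-symmetry. Every permutation $\rho$ of $\kappa$ yields the symmetry $\hat\rho(\ell,S,\alpha)=(\rho(\ell),S,\alpha)$.

We extend a $\xi$-symmetry $\pi$ to a permutation of $I_\xi$ by
$$\pi h_{\eta,Z}=h_{\eta,\pi(Z)},\qquad\pi d_{\eta,b}=d_{\eta,\rho(b)},\qquad\pi e_{\eta,a}=e_{\eta,\rho(a)}.$$
It acts on $I_\xi$-terms by $(\pi f)(z)=f((z_{\pi x})_x)$, and on $\PP_\xi$ by $(\pi p)(\pi x)=(s^p_x,\{\pi f:f\in F^p_x\})$. If $Z$ is a support of $f$, then $\pi(Z)$ is a support of $\pi f$, and $\pi f$ depends only on $f$ and $\pi\rest Z$.

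\begin{lemma}\label{sym}
\textup{(1)} Every $\xi$-symmetry $\pi$ acts as an automorphism of $\PP_\xi$, and it takes the name $f(\dot g)$ to a name for $(\pi f)(\dot g)$.

\textup{(2)} If two vertical $\xi$-symmetries agree on $K(x)$, where $x\in I_\xi$, then they agree at $x$.

\textup{(3)} If $\rho$ is the identity on $L(x)$, then $\hat\rho x=x$.
\end{lemma}

\begin{proof}
Induction on levels gives (2), (3), $L(\pi x)=\rho(L(x))$ and $K(\pi x)=\pi(K(x))$. We also have $\pi(C_a)=C_{\rho(a)}$, and $\pi(\Sigma_\eta)=\Sigma_\eta$ for $\eta<\xi$. Hence $M(\pi x)=\pi(M(x))$ for $x\in I_\xi$, and $\pi$ permutes $\PP_\xi$. If (1) holds for the restriction of $\pi$ to $\PP_\eta$, where $\eta<\xi$, then $\pi$ preserves the forcing statements which define the order at level $\eta$. So (1) follows by induction as well.
\end{proof}

The next lemma is our absorption property. In a topological setting it would say that $\Sigma_\xi$ behaves like a pseudoboundary.

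\begin{lemma}\label{absorb}
Let $0<\xi<\theta$, and let $U,W\subseteq C$ be disjoint sets of size less than $\chi$. There is a vertical $\xi$-symmetry $\tau$ which is the identity on $U$ and maps $W$ into $\Sigma_\xi$.
\end{lemma}

\begin{proof}
Exchange each $(\ell,S,\alpha)\in W\setminus\Sigma_\xi$ with an element $(\ell,S\cup\{\xi\},\alpha')$ outside $U\cup W$, using a different element each time.
\end{proof}

\begin{lemma}\label{copies}
Let $p\in\PP$, and let $\pi_0,\dots,\pi_n$ be vertical symmetries such that $\pi_ic\ne\pi_jc'$ for all $i,j$ and all distinct $c,c'\in K[\dom p]$. Then any two of the conditions $\pi_ip$ have equal stems at their common coordinates, and equal side conditions at their common coordinates from $H$. Consequently, uniting their domains and side conditions gives a condition below all of them.
\end{lemma}

\begin{proof}
Suppose that $\pi_ix=\pi_jx'$ with $x,x'\in\dom p$. Then $\pi_i(K(x))=\pi_j(K(x'))$, so by the hypothesis $\pi_i$ and $\pi_j$ agree on $K(x)$. Lemma~\ref{sym}(2) gives $\pi_ix=\pi_jx$, whence $x=x'$ and the stems are equal. If $x\in H$, then $K[M(x)]=K(x)$. So $\pi_i$ and $\pi_j$ agree on $M(x)$, and hence on $F^p_x$.
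\end{proof}

\begin{lemma}\label{spread}
Let $f$ be a term with support $Z$, let $B\subseteq\w^\w\times\w^\w$ be a Borel set, and let $c=(\ell,\emptyset,\alpha)\notin K[Z]$. Suppose that $c\in\dom p$ and $p\Vdash(\dot g_c,f(\dot g))\in B$. For any $t_0,\dots,t_n\in\w^{<\w}$ extending $s^p_c$ there is a condition $p'$ such that
\begin{enumerate}
\item $p'$ forces that for each $m\le n$ there is $y\supseteq t_m$ with $(y,f(\dot g))\in B$;
\item $L[\dom p']=L[\dom p]$;
\item $p'$ and $p$ have the same restriction to $\{x\in I:\ell\notin L(x)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose distinct $c_m=(\ell,\emptyset,\alpha_m)$, $m\le n$, outside $K[Z\cup\dom p]$, and let $\pi_m$ be the transposition of $c$ and $c_m$. Then $\pi_mf=f$, so $\pi_mp\Vdash(\dot g_{c_m},f(\dot g))\in B$. Unite the conditions $\pi_mp$ by Lemma~\ref{copies}, and extend the stem at each $c_m$ to $t_m$. The resulting condition $p'$ satisfies (1). It satisfies (2) because vertical symmetries preserve labels.

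For (3), let $x\in\dom p$ and $\ell\notin L(x)$. Then neither $c$ nor $c_m$ belongs to $K(x)\cup K[M(x)]$. Indeed, for $x\notin E$ this set is contained in $C_{L(x)}$, and for $x=e_{\xi,a}$ it is contained in $C_a\cup\Sigma_\xi$. So $\pi_m$ fixes $x$ and every term in $F^p_x$.
\end{proof}

\section{Limits of sequences of conditions}

We call a sequence $(q_n)_{n\in\w}$ in $\PP$ {\em uniform} if there is a finite set $R$ such that
\begin{itemize}
\item $\dom q_n\cap\dom q_m=R$ for $n\ne m$;
\item for $x\in R\setminus E$, the value $q_n(x)$ does not depend on $n$;
\item for $e\in R\cap E$, the stem $s_e=s^{q_n}_e$ does not depend on $n$, and $\sup_n|F^{q_n}_e|$ is finite.
\end{itemize}
This section is devoted to the proof of the following lemma.

\begin{lemma}\label{limit}
For every uniform sequence $(q_n)_{n\in\w}$, some condition forces that $q_n\in\dot G$ for infinitely many $n$.
\end{lemma}

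For an ultrafilter $\U$ on $\w$ and $y_n\in\w^\w$, define $y=\lim_\U y_n$ as follows: $y(k)=v$ if $\{n:y_n(k)=v\}\in\U$, and $y(k)=0$ if there is no such $v$. Then
\begin{equation}\label{eq:lim}
v\ne y(k)\quad\mbox{implies}\quad\{n:y_n(k)\ne v\}\in\U.
\end{equation}
As in \cite{Mi1} and \cite{GMS}, we want to replace the side conditions at each $e\in R\cap E$ by their limits. However, a limit of $M(e)$-terms need not be given by an $M(e)$-term. So we work with many copies of the sequence at once, discard the copies for which the limit depends on a forbidden coordinate of a copy, and remove all other forbidden coordinates by absorption.

Put $R_E=R\cap E$. Adding constant terms if necessary, and allowing repetitions, we can write $F^{q_n}_e=\{f_{e,n,i}:i<w\}$ for $e\in R_E$, with one $w\in\w$. For each $n$, each $x\in\dom q_n$ and each term in $F^{q_n}_x$ fix a support contained in $M(x)$. Let $U$ be the union of the cores of all coordinates in these supports and in the sets $\dom q_n$. Then $|U|<\lambda$. For $c\in U$ put
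$$A(c)=\{e\in R_E:c\in M(e)\}.$$

Fix an injective map $U\times\chi\to C$, $(c,\alpha)\mapsto c^\alpha$, such that $c^\alpha$ has the same first two entries as $c$. For each function $u:\mathcal P(R_E)\to\chi$ choose a vertical symmetry $\pi_u$ with
$$\pi_uc=c^{u(A(c))}\quad\mbox{for all }c\in U.$$
This is possible because $|U|<\chi$. Write $q^u_n=\pi_uq_n$, $R^u=\pi_u(R)$ and $f^u_{e,n,i}=\pi_uf_{e,n,i}$. Each $\pi_u$ fixes $R_E$ pointwise. By Lemma~\ref{sym}(2),
\begin{equation}\label{eq:dep}
f^u_{e,n,i}\mbox{ depends on $u$ only through the values $u(A)$ with $e\in A$.}
\end{equation}
Let $\dot X^u_\xi$ be the canonical $\PP_\xi$-name for $\{n:q^u_n\rest\xi\in\dot G\}$.

A {\em box of rank $j$} is a product $T=\prod_{A\subseteq R_E}T_A$ of sets $T_A\subseteq\chi$ of size $\lambda^{+j}$. A {\em $\xi$-system of rank $j$} consists of such a box, a $\PP_\xi$-name $\dot\U$ for a free ultrafilter on $\w$, and conditions $p^u\in\PP_\xi$, $u\in T$, such that
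$$p^u\Vdash\dot X^u_\xi\in\dot\U.$$
The system is {\em admissible} if for every $e\in R_E$ of level $\xi$, every $i<w$ and every $u\in T$ there is an $M(e)$-term $y^u_{e,i}$ with
\begin{equation}\label{eq:adm}
\Vdash_{\PP_\xi}\;y^u_{e,i}(\dot g)=\lim\nolimits_{\dot\U}f^u_{e,n,i}(\dot g).
\end{equation}

The thinning in the next proof is the counting argument familiar from Kuratowski's theorem on free sets \cite{Ku}.

\begin{claim}\label{A}
Let $\xi<\theta$, and let $m$ be the number of elements of $R_E$ of level $\xi$. If there is a $\xi$-system of rank $j+m$, then there is an admissible $\xi$-system of rank $j$.
\end{claim}

\begin{proof}
We may assume that $m>0$, so that $\xi>0$. Below, $e$ ranges over the elements of $R_E$ of level $\xi$. By Lemma~\ref{basic}(2) there are $I_\xi$-terms $y^u_{e,i}$ satisfying \eqref{eq:adm}. By \eqref{eq:dep} we can choose them, together with supports $Z^u_{e,i}\subseteq I_\xi$, so that they depend on $u$ only through the values $u(A)$ with $e\in A$.

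We shrink the box once for each $e$. Suppose that the current box $T$ has rank $j'+1$. First replace each $T_A$ with $e\in A$ by a subset of size $\lambda^{+j'}$. After this, the set
$$W_e=\bigcup\{K[Z^u_{e,i}]:u\in T,\ i<w\}$$
has size at most $\lambda^{+j'}$. So at most $\lambda^{+j'}$ ordinals $\alpha$ satisfy $c^\alpha\in W_e$ for some $c\in U$. Now replace each $T_A$ with $e\notin A$ by a subset of size $\lambda^{+j'}$ which omits these ordinals.

After $m$ steps we have a box $T$ of rank $j$. Put
$$U_T=\{c^\alpha:c\in U,\ \alpha\in T_{A(c)}\}.$$
If $c^\alpha\in W_e\cap U_T$, then $e\in A(c)$ by the construction. This means that $c\in M(e)$, and hence $c^\alpha\in M(e)$. Thus $W_e\cap U_T\subseteq C_{L(e)}\cup\Sigma_\xi$.

By Lemma~\ref{absorb} there is a vertical $\xi$-symmetry $\tau$ which is the identity on $U_T$ and maps $\bigcup_eW_e\setminus U_T$ into $\Sigma_\xi$. Then $\tau(W_e)\subseteq C_{L(e)}\cup\Sigma_\xi$, so $\tau y^u_{e,i}$ is an $M(e)$-term for each $u\in T$. Since $\pi_u(U)\subseteq U_T$ for $u\in T$, the automorphism $\tau$ fixes the conditions $q^u_n\rest\xi$, the names $\dot X^u_\xi$ and the terms $f^u_{e,n,i}$. Therefore $T$, $\tau\dot\U$ and $(\tau p^u)_{u\in T}$ form a $\xi$-system. Applying $\tau$ to \eqref{eq:adm}, we see that the terms $\tau y^u_{e,i}$ witness its admissibility.
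\end{proof}

\begin{claim}\label{B}
Let $\xi<\zeta\le\theta$, and suppose that no element of $R_E$ has level strictly between $\xi$ and $\zeta$. If there is an admissible $\xi$-system of rank $j$, then there is a $\zeta$-system of rank $j$.
\end{claim}

\begin{proof}
We keep the box $T$. For $u\in T$ extend $p^u$ to $\bar p^u\in\PP_\zeta$ by putting
\begin{itemize}
\item $\bar p^u(e)=(s_e,\{y^u_{e,i}:i<w\})$ for $e\in R_E$ of level $\xi$;
\item $\bar p^u(x)=q^u_0(x)$ for $x\in R^u\setminus E$ with level in $[\xi,\zeta)$.
\end{itemize}
It suffices to show that $\PP_\zeta$ forces the family
$$\dot\U\cup\{\dot X^u_\zeta:u\in T,\ \bar p^u\in\dot G\}$$
to have the finite intersection property. A name for an ultrafilter extending this family will then complete the $\zeta$-system.

So let $Q\subseteq T$ be finite and non-empty, let $r\in\PP_\zeta$ be below $\bar p^u$ for all $u\in Q$, and let $\dot Y$ be a $\PP_\xi$-name for an element of $\dot\U$. We must find $n$ and $r'\le r$ such that $r'\Vdash n\in\dot Y$ and $r'\le q^u_n\rest\zeta$ for all $u\in Q$.

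Take a generic filter $G_\xi\subseteq\PP_\xi$ containing $r\rest\xi$. In the extension, each of the following statements holds for $\U$-almost all $n$:
\begin{enumerate}
\item[(a)] $n\in Y$, and $q^u_n\rest\xi\in G_\xi$ for all $u\in Q$;
\item[(b)] $\dom q^u_n\setminus R^u$ is disjoint from $\dom r$ for all $u\in Q$;
\item[(c)] $f^u_{e,n,i}(g)(k)\ne s^r_e(k)$ whenever $u\in Q$, $e\in R_E$ has level $\xi$, $i<w$ and $|s_e|\le k<|s^r_e|$.
\end{enumerate}
For (a) this follows from $p^u\in G_\xi$. Statement (b) fails for only finitely many $n$. For (c) we use \eqref{eq:lim} and \eqref{eq:adm}, noting that $r\le\bar p^u$ gives $s^r_e(k)\ne y^u_{e,i}(g)(k)$.

Fix $n$ satisfying (a)--(c). Choose $r_0\in G_\xi$ below $r\rest\xi$ and all $q^u_n\rest\xi$, $u\in Q$, which forces $n\in\dot Y$ and (c). Put $r'\rest\xi=r_0$. On the levels in $[\xi,\zeta)$, let the domain and the side conditions of $r'$ be the unions of those of $r$ and of the conditions $q^u_n$, $u\in Q$. The stem of $r'$ at such a coordinate $x$ is $s^r_x$ if $x\in\dom r$. Otherwise it is the stem at $x$ of any $q^u_n$, $u\in Q$, defined at $x$; by Lemma~\ref{copies} the choice of $u$ does not matter.

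We check that $r'$ is a condition, that is, that the side conditions at $x\in H$ are small enough. If $x\notin\dom r$, this follows from Lemma~\ref{copies}. If $x\in\dom r\cap\dom q^u_n$, then $x\in R^u$ by (b), so $q^u_n(x)=\bar p^u(x)$ and nothing is added to $F^r_x$.

Clearly $r'\le r$. To see that $r'\le q^u_n\rest\zeta$, consider $x\in\dom q^u_n$ with level in $[\xi,\zeta)$. If $x\notin R^u$, the two stems at $x$ are equal by (b). If $x\in R^u\setminus E$, the requirement at $x$ holds because $q^u_n(x)=\bar p^u(x)$ and $r'\le\bar p^u$. If $x\in R_E$, then $x$ has level $\xi$, and the requirement holds because $r_0$ forces (c).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{limit}]
The forcing $\PP_0$ is trivial, so any free ultrafilter gives a $0$-system of rank $|R_E|$. Apply Claims~\ref{A} and~\ref{B} alternately, passing through the levels of the elements of $R_E$ in increasing order and ending at $\theta$. We obtain a $\theta$-system of rank $0$. For any $u$ in its box, $p^u$ forces that $\pi_uq_n\in\dot G$ for infinitely many $n$. Hence $\pi_u^{-1}p^u$ is as required.
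\end{proof}

\section{Some known facts about measure and category}

The characteristics of $\M$ are the same for all non-empty perfect Polish spaces, and we compute them in $\w^\w$. The facts below can be found in \cite{BJ}.

\begin{lemma}\label{known}
\textup{(1) (Truss, Miller)} $\add(\M)=\min\{\mathfrak b,\cov(\M)\}$.

\textup{(2) (Bartoszy\'nski)} $\add(\N)$ is the least size of a set $X\subseteq\w^\w$ for which there is no slalom $\varphi$ such that every $y\in X$ satisfies $y(k)\in\varphi(k)$ for all but finitely many $k$.
\end{lemma}

A finite support iteration of non-trivial forcing notions adds Cohen reals at limit stages of countable cofinality. This has the following standard consequence.

\begin{lemma}\label{cohen}
A finite support iteration of non-trivial ccc forcing notions, of uncountable regular length $\theta$, forces $\non(\M)\le\theta$.
\end{lemma}

\section{Proof of Theorem~\ref{main}}\label{s:main}

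Let $G\subseteq\PP$ be generic over $V$, and let $g$ be the generic sequence. By Lemma~\ref{basic}(2), every element of $\w^\w$ in $V[G]$ is $f(g)$ for some term $f$. By the ccc, if $\mu$ is uncountable and regular, then every set of fewer than $\mu$ terms in $V[G]$ is contained in such a set from $V$. We split the proof into four parts.

\medskip
\noindent(1) $\add(\N)=\lambda$.
\medskip

Fewer than $\lambda$ terms have their supports inside one set $Z\in[I_\xi]^{<\lambda}\cap V$ with $0<\xi<\theta$. By Lemma~\ref{basic}(1), the slalom added at $h_{\xi,Z}$ eventually captures each of the corresponding reals. So $\add(\N)\ge\lambda$ by Lemma~\ref{known}(2).

For the other inequality we show that no slalom eventually captures all the reals $g_c$ with $c=(0,\emptyset,\alpha)$ and $\alpha<\lambda$. Fix a homeomorphism $z\mapsto\varphi_z$ of $\w^\w$ onto the space of slaloms. Let $f$ be a term with support $Z$. As $|K[Z]|<\lambda$, one of these coordinates $c$ lies outside $K[Z]$. Suppose that a condition $p$ forces $\dot g_c(k)\in\varphi_{f(\dot g)}(k)$ for all $k\ge k_0$. We may assume that $c\in\dom p$ and that $k=|s^p_c|\ge k_0$. Apply Lemma~\ref{spread} to the sequences $t_m$, $m\le k$, obtained by appending $m$ to $s^p_c$. We get a condition forcing $\{0,\dots,k\}\subseteq\varphi_{f(\dot g)}(k)$, which is impossible for a slalom.

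\medskip
\noindent(2) $\cov(\M)\le\kappa$.
\medskip

Let $f$ be a term with support $Z\subseteq I_\xi$, where $0<\xi<\theta$. The set $a=L[K[Z]]$ has size less than $\lambda$, and $Z\subseteq M(e_{\xi,a})$. By Lemma~\ref{basic}(1), it follows that the meager sets
$$\{y\in\w^\w:y(k)\ne g_e(k)\mbox{ for all but finitely many }k\},\qquad e\in E,$$
cover $\w^\w$. There are at most $|E|=\kappa$ of them.

\medskip
\noindent(3) $\cov(\M)\ge\kappa$.
\medskip

Enumerate the basic open subsets of $\w^\w$ as $O_m$, $m\in\w$, and for $z\in\w^\w$ let $N_z=\w^\w\setminus\bigcup\{O_m:z(m)\ne0\}$. By Lemma~\ref{basic}(2), every closed nowhere dense set in $V[G]$ equals $N_{f(g)}$ for some term $f$ such that $\PP$ forces $N_{f(\dot g)}$ to be nowhere dense. Fix such a term $f$, with support $Z$. We claim that
\begin{equation}\label{eq:out}
\Vdash_\PP\;\dot g_c\notin N_{f(\dot g)}\quad\mbox{whenever $c=(\ell,\emptyset,0)$ and $\ell\notin L[Z]$.}
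\end{equation}

Suppose instead that $p\Vdash\dot g_c\in N_{f(\dot g)}$, where $c\in\dom p$. List all finite extensions of $s^p_c$ as $t_m$, $m\in\w$. Since $\ell\notin L[Z]$, we have $c\notin K[Z]$. For each $n$, let $p_n$ be the condition given by Lemma~\ref{spread} for $t_0,\dots,t_n$. It forces that each of $t_0,\dots,t_n$ has an extension in $N_{f(\dot g)}$.

Choose distinct $\ell_n\in\kappa\setminus L[Z\cup\dom p]$, $n\in\w$. Let $\rho_n$ be the transposition of $\ell$ and $\ell_n$, and put $q_n=\hat\rho_np_n$. By Lemma~\ref{sym}(3) we have $\hat\rho_nf=f$. So $q_n$ also forces that each of $t_0,\dots,t_n$ has an extension in $N_{f(\dot g)}$.

The set $R=\{x\in\dom p:\ell\notin L(x)\}$ witnesses that the sequence $(q_n)_{n\in\w}$ is uniform. Indeed, $p_n$ agrees with $p$ on $R$, and $\hat\rho_n$ fixes $R$ pointwise. By parts (2) and (3) of Lemma~\ref{spread}, every $x\in\dom q_n\setminus R$ satisfies $L(x)\cap\{\ell_m:m\in\w\}=\{\ell_n\}$. Hence the sets $\dom q_n\setminus R$ are pairwise disjoint. If $x\in R\setminus E$, then $L[M(x)]\subseteq L(x)$, so $\hat\rho_n$ fixes $M(x)$ pointwise and $q_n(x)=p(x)$. If $e\in R\cap E$, then $s^{q_n}_e=s^p_e$ and $|F^{q_n}_e|=|F^p_e|$.

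By Lemma~\ref{limit}, some condition forces that $q_n\in\dot G$ for infinitely many $n$. It forces the closed set $N_{f(\dot g)}$ to contain every real extending $s^p_c$. This contradicts the choice of $f$ and proves \eqref{eq:out}.

Now take fewer than $\kappa$ closed nowhere dense sets in $V[G]$, and choose $f$ and $Z$ as above for each of them. The sets $L[Z]$ have size less than the regular cardinal $\theta\le\kappa$, so some $\ell\in\kappa$ belongs to none of them. By \eqref{eq:out}, the real $g_{(\ell,\emptyset,0)}$ lies outside all the given sets.

\medskip
\noindent(4) $\add(\M)=\non(\M)=\theta$.
\medskip

Given fewer than $\theta$ terms, we can find $0<\xi<\theta$ and $b\in[\kappa]^{<\theta}\cap V$ such that they are all $M(d_{\xi,b})$-terms. By Lemma~\ref{basic}(1), the real added at $d_{\xi,b}$ eventually dominates the corresponding reals. Hence $\mathfrak b\ge\theta$. Combining this with part (3) and Lemmas~\ref{known}(1) and~\ref{cohen}, we get
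$$\theta\le\min\{\mathfrak b,\cov(\M)\}=\add(\M)\le\non(\M)\le\theta.$$
This finishes the proof of Theorem~\ref{main}.\hfill$\Box$

\end{document}
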